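\documentclass{article}

\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sob}{\mathcal{S}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\textbf{One or Two Positive Normalized Solutions to the Br\'ezis--Nirenberg Problem: the Sharp Condition}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive solutions of $-\Delta u=\lambda u+u^{2^*-1}+au^{p-1}$ with prescribed mass $c$ on a bounded domain, for all $N\ge3$, $a\in\R$ and $2<p<2^*$. On every smooth domain and for small $c$, there is a normalized ground state, unique up to sign, and a second positive solution exists at the mountain pass level if and only if $a\ge0$ or $p<2^*-1$. If this condition fails, for instance if $a<0$ and $N\ge6$, then on a star-shaped domain there is exactly one positive solution of each small mass. For $p\ge2^*-1$ we also find, in every dimension, the order of $|a|$ in terms of $c$ at which the second solution disappears. If the condition holds, every positive local minimizer yields a second positive solution, with no restriction on the mass or on the bounded domain.
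\end{abstract}

\section{Introduction}

This paper determines when the problem
\begin{equation}\label{P}
\left\{
\begin{aligned}
&-\Delta u=\lambda u+|u|^{2^*-2}u+a|u|^{p-2}u\quad\text{in }\Omega,\\
&u>0\ \text{ in }\Omega,\qquad u\in H_0^1(\Omega),\qquad \int_\Omega u^2\,dx=c
\end{aligned}
\right.
\end{equation}
has a second solution for small masses. Here $\Omega\subset\R^N$ is a bounded domain, $N\ge3$, $2^*=2N/(N-2)$, $a\in\R$ and $2<p<2^*$. The mass $c>0$ is given and $\lambda\in\R$ is unknown.

\vskip0.1in
For fixed $\lambda$ and without the constraint, \eqref{P} is the problem of Br\'ezis and Nirenberg \cite{BN}. With the constraint and $a=0$, Noris, Tavares and Verzini \cite{NTV} found a local minimizer of the energy for small $c$. Song and Zou \cite[Theorems 1.2 and 1.3]{SZ} considered smooth star-shaped domains and an explicit range of masses. They obtained a normalized ground state, and a second solution of mountain pass (M-P) type in three cases:
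\begin{itemize}
\item $a=0$ and $N\ge3$;
\item $a>0$, $p>2+4/N$ and $N\in\{3,4,5\}$;
\item $a<0$, $p<2^*-1$ and $N\in\{3,4,5\}$.
\end{itemize}
In \cite[Remark 1.5]{SZ} they asked whether the restriction on the dimension comes from their method. They expected that $N\ge6$ is not essentially different.

For $a=0$, Pierotti, Verzini and Yu \cite{PVY} independently found M-P solutions, and Chang, Liu and Yan \cite{CLY} treated all small masses on general smooth domains. Jin and Zhang \cite{JZ} constructed a local minimizer for every $a$ and small $c$. They found a second solution on star-shaped domains when $a\ge0$, with further conditions on $p$ and $\Omega$ if $N=3$. These works leave open the case $a<0$, $p\ge2^*-1$, which contains every $a<0$ when $N\ge6$. On domains that are not star-shaped, they also leave open the second solution for $a\ne0$ and the ground state property of the local minimizer. We settle these three questions for small masses.

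\vskip0.1in
From now on $q:=2^*$, and $\Sob$ is the best constant in $\Sob\|u\|_q^2\le\|\nabla u\|_2^2$. We work with
\[
E(u)=\frac12\|\nabla u\|_2^2-\frac1q\|u\|_q^q-\frac ap\|u\|_p^p,\qquad
S_c=\{u\in H_0^1(\Omega):\|u\|_2^2=c\}.
\]
Solutions of \eqref{P} are the positive critical points of $E|_{S_c}$.

\begin{definition}
A normalized ground state is a critical point of $E|_{S_c}$ whose energy is least among all critical points, of any sign. The M-P level of a local minimizer $u_0$ of $E|_{S_c}$ is
\[
m(u_0):=\inf_{\gamma\in\Gamma}\max_{t\in[0,1]}E(\gamma(t)),
\]
where $\Gamma:=\{\gamma\in C([0,1],S_c):\gamma(0)=u_0,\ E(\gamma(1))<E(u_0)\}$.
\end{definition}

\begin{theorem}\label{T1}
Let $\Omega$ be any smooth bounded domain and let $a_0>0$. There is $c_0>0$ such that, for $|a|\le a_0$ and $0<c<c_0$, the value
\[
\nu_c:=\inf\{E(u):u\in S_c,\ \|\nabla u\|_2^2\le\Sob^{N/2}\}
\]
is achieved by a local minimizer $u_c>0$ of $E|_{S_c}$. Every critical point other than $\pm u_c$ has energy larger than $\nu_c$. Thus $u_c$ is the unique normalized ground state up to sign.
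\end{theorem}

We write $m(c):=m(u_c)$. The second solution is governed by the condition
\begin{equation}\label{H}
a\ge0\qquad\text{or}\qquad p<2^*-1 .
\end{equation}

\begin{theorem}\label{T2}
Let $\Omega$ be any bounded domain, let $c>0$, and assume \eqref{H}. If $u_0>0$ is a local minimizer of $E|_{S_c}$, then $m(u_0)<E(u_0)+\frac1N\Sob^{N/2}$, and \eqref{P} has a solution $\tilde u\ne u_0$ with $E(\tilde u)=m(u_0)$.
\end{theorem}

On every bounded domain such a $u_0$ exists, with $m(u_0)>E(u_0)$, for all small $c$ and also throughout the range of masses treated in \cite{SZ}; see Lemma \ref{well} and Remark \ref{range}.

\vskip0.1in
Our main result is that \eqref{H} is sharp. Put
\begin{equation}\label{sigma}
\sigma(c):=\begin{cases}
c^{(p-4)/2},&N=3,\\
c^{(p-2)/2}\,|\log c|^{(4-p)/2},&N=4,\\
c^{(N-2)(p-2)/4},&N\ge5.
\end{cases}
\end{equation}
If $p\ge2^*-1$, which is automatic for $N\ge6$, then $\sigma(c)\to0$ as $c\to0$.

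\begin{theorem}\label{T3}
Let $\Omega$ be a smooth bounded domain, $p\ge2^*-1$, $a_0>0$ and $L\ge\Sob^{N/2}$. There are $K>1$ and $c_1\in(0,c_0)$ such that the following holds for $0<c<c_1$ and $-a_0\le a<0$.
\begin{itemize}
\item[(1)] If $|a|\ge K\sigma(c)$, then $u_c$ is the only solution of \eqref{P} with $E\le L$. Moreover $m(c)=\nu_c+\frac1N\Sob^{N/2}$, and \eqref{P} has no solution at this level. If in addition $\Omega$ is star-shaped, then $u_c$ is the only solution of \eqref{P}, whatever the energy.
\item[(2)] If $|a|\le\sigma(c)/K$, then $\nu_c<m(c)<\nu_c+\frac1N\Sob^{N/2}$, and \eqref{P} has a second solution at the level $m(c)$.
\end{itemize}
\end{theorem}

For fixed $a$, the three theorems give a complete alternative.

\begin{corollary}
Fix $N\ge3$, $a\in\R$, $2<p<2^*$ and a smooth bounded domain $\Omega$. For all sufficiently small $c$, problem \eqref{P} has a solution at the level $m(c)$ if and only if \eqref{H} holds. If $\Omega$ is star-shaped, then for all sufficiently small $c$ it has at least two solutions when \eqref{H} holds and exactly one when \eqref{H} fails.
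\end{corollary}

\begin{remark}
So the restriction $N\le5$ in \cite{SZ} can be removed for $a>0$, while for $a<0$ both $N\le5$ and $p<2^*-1$ are necessary. It was also suggested in \cite[Remark 1.5]{SZ} that the strict estimate of the M-P level holds for $N\ge6$ if $|a|$ is small. Theorem \ref{T3} confirms this for small masses and shows how small $|a|$ has to be.
\end{remark}

\begin{remark}
On general domains the bound $E\le L$ in Theorem \ref{T3} (1) cannot be dropped. Let
\[
\Omega=\{(x',x'')\in\R^2\times\R^{N-2}:(|x'|-2)^2+|x''|^2<1\},\qquad a<0,\quad\lambda\le-1.
\]
For functions of $(|x'|,x'')$ the exponent $q$ is subcritical, so $J=E-\frac\lambda2\|\cdot\|_2^2$ has a positive M-P critical point $u$ in this class. Testing with multiples of $|\lambda|^{(N-2)/4}\psi(|\lambda|^{1/2}(|x'|-2,x''))$, for a fixed bump function $\psi$, gives $J(u)\le C|\lambda|^{1/2}$. Also $J(u)=J(u)-\frac1pJ'(u)u\ge(\frac12-\frac1p)|\lambda|\|u\|_2^2$. Hence the mass of $u$ tends to $0$ as $\lambda\to-\infty$. These solutions differ from $u_c$, whose multiplier is positive for small $c$.
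\end{remark}

We now describe the proofs. For Theorem \ref{T1} we replace the field $x$ in the Pohozaev identity by fields built from the heat flow of $|u|^q$, and we average over all scales. The main term is then a difference of entropies, by de Bruijn's identity (see \cite{Stam}). For Theorem \ref{T2} we use the conformal test functions of Hersch \cite{Her} and Li--Yau \cite{LY} to show that the component of $\{E<m(u_0)\}$ containing $u_0$ is bounded. This replaces the monotonicity trick used in \cite{CLY,JZ,PVY,SZ}. The level is estimated by adding a bubble to $u_0$, as in \cite{Tar,JL,WW,SZ}.

A bubble of width $\varepsilon$ lowers the energy by about $\varepsilon^{(N-2)/2}$ through its interaction with $u_0$, an effect familiar from blow-up analysis (see, e.g., \cite{Dr}). When $a<0$ it also costs about $|a|\varepsilon^{N-(N-2)p/2}$. The two exponents agree at $p=2^*-1$. To prove Theorem \ref{T3} (1) we must make this comparison for arbitrary solutions, without knowing their shape. We subtract a small smooth function from the solution and combine a Pohozaev identity for the remainder with a weak type estimate.

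\vskip0.1in
\noindent\textbf{Open problems and overview of the paper}
\vskip0.1in

Theorem \ref{T3} locates the transition up to a constant factor. We do not know whether it occurs at a single value of $a$. We also do not know whether the ground state property holds on all smooth domains in the whole explicit range of masses of \cite{SZ}.

Section \ref{s2} collects preliminary facts, and Theorem \ref{T1} is proved in Section \ref{s3}. Section \ref{s4} constructs a bounded Palais--Smale (PS) sequence and studies its convergence. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{s5} and \ref{s6}.

\section{Preliminary}\label{s2}

Let $\lambda_1$ be the first Dirichlet eigenvalue of $\Omega$, with eigenfunction $\varphi_1>0$, $\|\varphi_1\|_2=1$. We set $f(s)=|s|^{q-2}s+a|s|^{p-2}s$, $F(s)=\int_0^sf$, and
\[
A(u)=\|\nabla u\|_2^2,\qquad B(u)=\|u\|_q^q,\qquad P(u)=\|u\|_p^p .
\]
The function $\beta(s)=s^2/2-s^q/q$, $s\ge0$, has its strict maximum $1/N$ at $s=1$. We fix $s_0>2$ with $\beta(s_0)<0$. The inequalities of H\"older and Sobolev give
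\begin{gather}
P\le c^{1-\theta}B^\theta\ \text{ on }S_c,\qquad\theta:=\frac{p-2}{q-2}\in(0,1),\label{hol}\\
B\le A\quad\text{whenever}\quad\min\{A,B\}\le\Sob^{N/2}.\label{sob}
\end{gather}
Recall also that $\Sob>1$. If $u_n\rightharpoonup u$ in $H_0^1(\Omega)$, the Br\'ezis--Lieb lemma \cite{BL} gives
\begin{equation}\label{split}
E(u_n)=E(u)+\frac12A(u_n-u)-\frac1qB(u_n-u)+o(1).
\end{equation}

Critical points of $E|_{S_c}$ belong to $C^2(\Omega)$, and to $C^2(\overline\Omega)$ if $\Omega$ is smooth, by \cite{BK} and Schauder theory. Nonnegative ones are positive by the strong maximum principle.

Suppose that $\Omega$ is smooth with outer normal $\mathbf n$, that $X$ is a smooth vector field, that $\kappa\in\R$, and that $w\in C^2(\overline\Omega)$ vanishes on $\partial\Omega$. Integration by parts gives the Rellich--Pohozaev identity
\begin{align}
\int_\Omega(-\Delta w)(X\cdot\nabla w+\kappa w\dive X)
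&=\int_\Omega DX[\nabla w,\nabla w]-\Big(\frac12-\kappa\Big)\int_\Omega|\nabla w|^2\dive X\nonumber\\
&\quad-\frac\kappa2\int_\Omega w^2\Delta\dive X-\frac12\int_{\partial\Omega}|\nabla w|^2X\cdot\mathbf n.\label{RP}
\end{align}

We shall use the Taylor remainders
\[
R_k(z,w)=\frac{|z+w|^k-|z|^k}{k}-|z|^{k-2}zw\quad(k>2),\qquad R=R_q+aR_p .
\]
Thus $\partial_wR=f(z+w)-f(z)$ and $\partial_zR=f(z+w)-f(z)-f'(z)w$.

\begin{lemma}\label{taylor}
For $z,w\ge0$ we have
\begin{equation}\label{R1}
\frac{w^k}k\le R_k\le C(z^{k-2}w^2+w^k),\qquad\text{and}\qquad R_k\ge\frac{w^k}k+zw^{k-1}\ \text{ if }k\ge3.
\end{equation}
For $|z|\le1$, $w\in\R$ and $|a|\le a_0$ we have
\begin{align}
\Big|\frac1qw\,\partial_wR-R+a\Big(\frac1p-\frac1q\Big)|w|^p\Big|&\le Cw^2+C|z|\big(|w|^{p-1}+|w|^{q-1}\big),\label{R2}\\
|\partial_zR|&\le C\big(w^2+|w|^{p-1}+|w|^{q-1}\big).\label{R3}
\end{align}
\end{lemma}

\begin{proof}
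For \eqref{R1}, integrate $\partial_w^2R_k=(k-1)(z+w)^{k-2}$ twice, using $(z+w)^{k-2}\ge w^{k-2}+(k-2)zw^{k-3}$ if $k\ge3$. The quantities $R_k-|w|^k/k$ and $w\partial_wR_k-|w|^k$ are $O(|z||w|^{k-1})$ if $|w|\ge|z|$, and $O(w^2)$ if $|w|\le|z|\le1$. This gives \eqref{R2}. Finally, for $|z|\le1$ we have $\big||z+w|^{k-2}-|z|^{k-2}\big|\le C(|w|+|w|^{k-2})$, which gives \eqref{R3}.
\end{proof}

The next lemma is a version of the local minimization in \cite{NTV,PVY,JZ}.

\begin{lemma}\label{well}
Let $\Omega$ be a bounded domain. Suppose that, for some $\rho\in(0,\Sob^{N/2}]$,
\begin{equation}\label{gap}
\inf_{S_c\cap\{A\le\rho\}}E<\inf_{S_c\cap\{A=\rho\}}E .
\end{equation}
Then the first infimum is achieved by a local minimizer $u_0>0$, and $m(u_0)>E(u_0)$. Condition \eqref{gap} holds with $\rho=\Sob^{N/2}$ for small $c$, uniformly for $|a|\le a_0$.
\end{lemma}

\begin{proof}
Take a nonnegative minimizing sequence $u_n\rightharpoonup u_0\in S_c$. For large $n$ we have $A(u_n-u_0)=A(u_n)-A(u_0)+o(1)\le\rho$. By \eqref{sob} and \eqref{split}, $u_0$ is a minimizer, and $A(u_0)<\rho$ by \eqref{gap}. Every path in $\Gamma$ meets $\{A=\rho\}$, so $m(u_0)>E(u_0)$. For the last assertion, \eqref{hol} and \eqref{sob} give
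\begin{equation}\label{low}
E\ge\frac AN-Cc^{1-\theta}\quad\text{on }S_c\cap\big\{\min\{A,B\}\le\Sob^{N/2}\big\},
\end{equation}
whereas $E(\sqrt c\,\varphi_1)=c(\lambda_1/2+o(1))$.
\end{proof}

\begin{remark}\label{range}
The mass conditions of \cite{SZ}, in the form used in \cite[Section 2]{SZ}, imply \eqref{gap} on any bounded domain. For $a\le0$ they provide $\phi\in S_c$ with $\frac12A(\phi)+\frac{|a|}pP(\phi)<\frac1N\Sob^{N/2}$, while $E\ge\frac1N\Sob^{N/2}$ on $\{A=\Sob^{N/2}\}$. For $a>0$ and $p>2+4/N$, let $\gamma_p=N(\frac12-\frac1p)$, so that $2<p\gamma_p<q$. They then provide $\rho\le\Sob^{N/2}$ with $B+a\gamma_pP\le\rho$ on $S_c\cap\{A=\rho\}$, and $\phi\in S_c$ with $\frac12A(\phi)<(\frac12-\frac1{p\gamma_p})\rho$. The first property gives $E\ge(\frac12-\frac1{p\gamma_p})\rho>E(\phi)$ on $S_c\cap\{A=\rho\}$.
\end{remark}

\section{Proof of Theorem \ref{T1}}\label{s3}

In this section $\Omega$ is smooth, and all estimates are uniform for $|a|\le a_0$.

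\begin{lemma}\label{small}
There is $\delta_0>0$ such that, for small $c$, exactly one critical point $u_c$ of $E|_{S_c}$, with multiplier $\lambda_c$, satisfies
\[
\|\nabla(u_c/\sqrt c-\varphi_1)\|_2+|\lambda_c-\lambda_1|<\delta_0 .
\]
It is positive, and the minimizers for $\nu_c$ are exactly $\pm u_c$. As $c\to0$, we have $\lambda_c\to\lambda_1$ and $u_c/\sqrt c\to\varphi_1$ in $C(\overline\Omega)$.
\end{lemma}

\begin{proof}
With $v=u/\sqrt c$, $\tau_1=c^{(q-2)/2}$ and $\tau_2=ac^{(p-2)/2}$, critical points are the zeros of
\[
(v,\lambda,\tau_1,\tau_2)\mapsto\big(-\Delta v-\lambda v-\tau_1|v|^{q-2}v-\tau_2|v|^{p-2}v,\ \|v\|_2^2-1\big).
\]
This map is $C^1$ from $H_0^1\times\R^3$ to $H^{-1}\times\R$, and also from $(W^{2,2N}\cap H_0^1)\times\R^3$ to $L^{2N}\times\R$. Since $\lambda_1$ is simple, its derivative in $(v,\lambda)$ at $(\varphi_1,\lambda_1,0,0)$ is invertible in both settings. The implicit function theorem gives existence, local uniqueness and the convergence.

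Let $u$ be a minimizer for $\nu_c$. By \eqref{low}, $A(u)\to0$ as $c\to0$. Hence $\nu_c=(\frac12+o(1))A(u)$, and $A(u)/c\le\lambda_1+o(1)$. It follows that $u/\sqrt c$ approaches $\{\pm\varphi_1\}$ in $H_0^1$, and that its multiplier $(A-B-aP)/c$ tends to $\lambda_1$. So $u=\pm u_c$, and $u_c>0$ by Lemma \ref{well}.
\end{proof}

The following inequality takes the place of star-shapedness.

\begin{proposition}\label{logP}
If $c$ is small, every critical point $u$ of $E|_{S_c}$ with $B(u)\ge1$ satisfies
\begin{equation}\label{logineq}
E(u)\ge\frac{B(u)}{2N(1+\log B(u))}.
\end{equation}
\end{proposition}

\begin{proof}
Write $A,B,P$ for their values at $u$. Put
\[
r=\sqrt{c/B}\le\sqrt c,\qquad\ell=\log(1/r)\ge1.
\]
By \eqref{hol}, $P\le r^{2(1-\theta)}B$, so $\ell^2P\le CB$. If $A\ge2B$, then $E(u)\ge B/N$ for small $c$. We therefore assume $A\le2B$, and we extend $u$ by zero to $\R^N$.

\vskip0.05in
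\noindent\textbf{Step 1: the vector fields.} Let $G_t(x)=(2\pi t)^{-N/2}e^{-|x|^2/(2t)}$. Let $k$ be the probability density proportional to $(1+|x|/r)^{-4N}$. It satisfies
\begin{equation}\label{harn}
k(x+y)\le(1+|y|/r)^{4N}k(x).
\end{equation}
For $r^2\le t\le1$ define
\[
\mu_t=G_t*k*\frac{|u|^q}{B},\qquad\psi_t=\log(1+\mu_t),\qquad X_t=-t\nabla(k*G_t*\psi_t).
\]
Here $\mu_t$ is a smooth probability density which, together with its derivatives, is $O(|x|^{-4N})$ at infinity.

Since $1+\mu_t$ is the convolution of $G_t$ with a positive function, $e^{|x|^2/(2t)}(1+\mu_t(x))$ is a positive superposition of the functions $e^{x\cdot y/t}$. It is therefore log-convex, that is, $D^2\psi_t\ge-\Id/t$. Also $0\le\psi_t\le C\log(2/t)$. Consequently
\begin{equation}\label{X1}
DX_t\le\Id,\qquad|X_t|\le\eta_t:=C\sqrt t\,\log(2/t).
\end{equation}
Inequality \eqref{harn} passes to $\mu_t$ and to $1+\mu_t$, so
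\[
|\psi_t(x+y)-\psi_t(x)|\le4N\log(1+|y|/r).
\]
As the derivatives of $G_t$ have integral zero, we deduce
\begin{equation}\label{X2}
|\dive X_t|+t\,|\Delta\dive X_t|\le C\ell_t,\qquad\ell_t:=1+\log(\sqrt t/r)\le2\ell .
\end{equation}
Finally let $\mathcal H(t)=\int_{\R^N}(1+\mu_t)\log(1+\mu_t)$. Since $k$ and $G_t$ are even and $\partial_t\mu_t=\frac12\Delta\mu_t$,
\begin{equation}\label{X3}
\frac1B\int_\Omega|u|^q\dive X_t=-t\int_{\R^N}\mu_t\Delta\psi_t=t\int_{\R^N}\frac{|\nabla\mu_t|^2}{1+\mu_t}=-2t\mathcal H'(t).
\end{equation}

\noindent\textbf{Step 2: averaging over the scales.} If $X\cdot\mathbf n\ge0$ on $\partial\Omega$, then \eqref{RP} with $\kappa=1/2$ and the equation give
\[
\int_\Omega DX[\nabla u,\nabla u]\ge\int_\Omega\Big(\frac{|u|^q}N+a\Big(\frac12-\frac1p\Big)|u|^p\Big)\dive X+\frac14\int_\Omega u^2\Delta\dive X .
\]
The multiplier $\lambda$ has cancelled. Fix a smooth field $Z$ equal to $\mathbf n$ on $\partial\Omega$, and take $X=X_t+\eta_tZ$. By \eqref{X1}--\eqref{X3},
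\[
A\ge-\frac BN\,2t\mathcal H'(t)-C\ell_t\Big(P+\frac{r^2B}t\Big)-C\eta_tB .
\]
Integrate over $[r^2,1]$ against $dt/(2t)$, a measure of total mass $\ell$. Each of the three error terms contributes at most $CB$. Since $\mathcal H(1)\le\int\mu_1(1+\mu_1)\le2$, we obtain
\begin{equation}\label{avg}
\ell A\ge\frac BN\big(\mathcal H(r^2)-C\big).
\end{equation}

\noindent\textbf{Step 3: the entropy at scale $r$.} Let $\mu=\mu_{r^2}$. Tile $\R^N$ by cubes $Q$ of side $r$ and centers $x_Q$. By \eqref{harn}, $G_{r^2}*k\le Ck$ and
\[
\mu(x)\le\frac CB\sum_Q\|u\|_{L^q(Q)}^q\,k(x-x_Q).
\]
We have $2/q=1-2/N\ge1/3$ and $\int k^{2/q}=Cr^2$. The subadditivity of $s\mapsto s^{2/q}$ and the Sobolev inequality on each cube give
\[
\int_{\R^N}\mu^{2/q}\le Cr^2B^{-2/q}\sum_Q\int_Q\big(|\nabla u|^2+r^{-2}u^2\big)\le Cr^2B^{2/N}.
\]
By Jensen's inequality,
\[
\mathcal H(r^2)\ge\int_{\R^N}\mu\log\mu\ge-\frac N2\log\int_{\R^N}\mu^{2/q}\ge N\ell-\log B-C .
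\]
Since $2\ell=\log B+\log(1/c)$, the right side equals $(N-2)\ell+\log(1/c)-C$. Inserting this in \eqref{avg}, we find for small $c$ that
\[
2\ell E(u)=\ell\Big(A-\frac{N-2}NB\Big)-\frac{2a}p\ell P\ge\frac BN\Big(\log\frac1c-C\Big)\ge\frac B{2N}\log\frac1c .
\]
As $2\ell\le(1+\log B)\log(1/c)$, this proves \eqref{logineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemmas \ref{well} and \ref{small} provide $u_c$, and $\nu_c\to0$ as $c\to0$. Let $c$ be small and let $u$ be a critical point with $E(u)\le\nu_c<1/(2N)$. Proposition \ref{logP} forces $B(u)<1$. Then \eqref{low} gives $A(u)\le N\nu_c+Cc^{1-\theta}<\Sob^{N/2}$. So $u$ is a minimizer for $\nu_c$, and $u=\pm u_c$.
\end{proof}

\section{The bounded (PS) sequence}\label{s4}

In this section $\Omega$ is any bounded domain, and $a\in\R$ and $c>0$ are arbitrary. Our aim is the following result.

\begin{proposition}\label{attain}
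Let $u_0>0$ be a local minimizer of $E|_{S_c}$ with $m(u_0)<E(u_0)+\frac1N\Sob^{N/2}$. Then \eqref{P} has a solution $\tilde u\ne u_0$ with $E(\tilde u)=m(u_0)$.
\end{proposition}

For $\varepsilon>0$ and $y\in\R^N$ let
\[
U_{\varepsilon,y}(x)=[N(N-2)]^{\frac{N-2}4}\Big(\frac{\varepsilon}{\varepsilon^2+|x-y|^2}\Big)^{\frac{N-2}2}.
\]
Let $\Phi=(\Phi_1,\dots,\Phi_{N+1}):\R^N\to\mathbb S^N$ be the inverse stereographic projection of $(x-y)/\varepsilon$. Then $|\nabla\Phi|^2=(q-2)U_{\varepsilon,y}^{q-2}$ and $\int_{\R^N}U_{\varepsilon,y}^q=\Sob^{N/2}$. By H\"older's inequality,
\begin{equation}\label{conf}
\int_\Omega u^2|\nabla\Phi|^2\le(q-2)\Sob B(u)^{2/q}.
\end{equation}
Hersch's lemma \cite{Her,LY} says that, for every nonnegative $g\in L^1(\R^N)\setminus\{0\}$, one can choose $(\varepsilon,y)$ so that $\int g\,\Phi=0$.

\begin{lemma}\label{hersch}
\begin{itemize}
\item[(1)] For each $M>0$ there is $B_0$ such that every $u\in S_c$ with $B(u)\ge B_0$ can be joined, within $S_c\cap\{E\le E(u)\}$, to a point of energy at most $E(u)-M$.
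\item[(2)] If $a=0$, every local minimizer of $E|_{S_c}$ has a positive multiplier.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u\in S_c$, and let $\phi\in C^\infty(\R^N)$ satisfy $|\phi|\le1$ and $\int u^2\phi=0$. For $|s|\le1/2$ we have $u\sqrt{1+s\phi}\in S_c$. Its energy $e(s)$ satisfies
\begin{align}
4e''(s)=\int_\Omega\frac{u^2|\nabla\phi|^2}{(1+s\phi)^3}&-(q-2)\int_\Omega|u|^q\phi^2(1+s\phi)^{\frac q2-2}\nonumber\\
&-a(p-2)\int_\Omega|u|^p\phi^2(1+s\phi)^{\frac p2-2}.\label{second}
\end{align}

(1) Choose $\Phi$ with $\int|u|^q\Phi=0$, and then $i$ with $\int|u|^q\Phi_i^2\ge B/(N+1)$. Take $\phi=\frac12(\Phi_i-c^{-1}\int u^2\Phi_i)$. Then $\int|u|^q\phi^2\ge B/(4N+4)$. By \eqref{hol}, \eqref{conf} and \eqref{second},
\[
e''(s)\le C(B^{2/q}+B^\theta)-B/C\le-8M\qquad(|s|\le1/2)
\]
once $B$ is large. On a half of $[-\frac12,\frac12]$ where $se'(0)\le0$, we get $e(s)\le e(0)-4Ms^2$. This is the required path.

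(2) Choose $\Phi$ with $\int u^2\Phi=0$. Sum the inequalities $e''(0)\ge0$ for $\phi=\Phi_1,\dots,\Phi_{N+1}$. With \eqref{conf} this gives $B\le\Sob B^{2/q}$. The Sobolev inequality is strict on bounded domains, so $\lambda c=A-B>0$.
\end{proof}

\begin{lemma}\label{PS}
Let $u_0>0$ be a local minimizer with $E(u_0)<m:=m(u_0)<\infty$. Let $W$ be the path component of $u_0$ in $S_c\cap\{E<m\}$, and let $\mathcal P=\{u\in S_c:u\ge0\}$. Then $E\ge E(u_0)$ on $W$, and $W$ is bounded in $H_0^1(\Omega)$. Moreover, there are $u_n\in W$ with
\[
E(u_n)\to m,\qquad(E|_{S_c})'(u_n)\to0,\qquad\dist(u_n,\mathcal P)\to0 .
\]
\end{lemma}

\begin{proof}
The first assertion follows from the definition of $m$. Lemma \ref{hersch} (1), with $M=m-E(u_0)$, then shows that $B$ is bounded on $W$. Since $E<m$ on $W$, so is $A$.

Suppose that there is no sequence as stated. Both $E$ and its constrained gradient are Lipschitz on bounded subsets of $S_c$. Hence there is $\delta>0$ such that $\|(E|_{S_c})'\|\ge\delta$ on
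\[
\mathcal N=\{u\in S_c:|E(u)-m|\le\delta,\ \dist(u,W)\le2\delta,\ \dist(u,\mathcal P)\le2\delta\}.
\]
Let $\Psi_\tau$ be the negative gradient flow of $E|_{S_c}$, which fixes $u_0$. As $W$ is bounded, there is $\tau_0>0$ such that every trajectory starting within distance $\delta$ of $W$ exists on $[0,\tau_0]$ and moves by at most $\delta/2$ in that time.

Take $\gamma\in\Gamma$ with $\max E\circ\gamma<m+\min\{\delta,\tau_0\delta^2\}$. Replacing $\gamma$ by $|\gamma|$, we may assume that it lies in $\mathcal P$. Let $t_1\le1$ be maximal such that $\dist(\gamma(t),W)\le\delta$ on $[0,t_1]$. For $t\le t_1$ we have $E(\Psi_{\tau_0}\gamma(t))<m$. Indeed, otherwise the trajectory would stay in $\mathcal N$ and lose at least $\tau_0\delta^2$ of energy, which is absurd. Therefore $\Psi_{\tau_0}\gamma(t_1)\in W$. This gives $\dist(\gamma(t_1),W)\le\delta/2$, so $t_1=1$. But then $W$ contains a point of energy less than $E(u_0)$, a contradiction.
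\end{proof}

\begin{proof}[Proof of Proposition \ref{attain}]
Write $m=m(u_0)$.

\vskip0.05in
\noindent\textbf{Case 1: $m>E(u_0)$.} Take $u_n$ from Lemma \ref{PS}. Along a subsequence, the approximate multipliers $E'(u_n)u_n/c$ converge and $u_n\rightharpoonup\tilde u\in\mathcal P$. Thus $\tilde u$ solves \eqref{P}. Put $w_n=u_n-\tilde u$. Testing with $u_n$ and $\tilde u$ and using the Br\'ezis--Lieb lemma, we may assume that $A(w_n)$ and $B(w_n)$ have a common limit $l$. By \eqref{split}, $m=E(\tilde u)+l/N$. It suffices to show that $l=0$.

Suppose that $l>0$. The Sobolev inequality gives $l\ge\Sob^{N/2}$, so $E(\tilde u)<E(u_0)$. For $0\le s\le s_0$ set
\[
z_n(s)=\frac{\sqrt c\,(\tilde u+sw_n)}{\|\tilde u+sw_n\|_2},\qquad g_n(s)=E(z_n(s)).
\]
As $w_n\to0$ in $L^2$, the normalizing factor tends to $1$ in $C^3([0,s_0])$. By \eqref{split}, $g_n\to g:=E(\tilde u)+l\beta$ pointwise. Differentiation under the integral and H\"older's inequality show that $g_n$ is bounded in $C^{2,\alpha}([0,s_0])$, with $\alpha=\min\{1,p-2\}$. So $g_n\to g$ in $C^2$.

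The function $g$ has its strict maximum $m$ at $s=1$, and $g''(1)<0$. Hence, for some $\delta>0$ and large $n$, the function $g_n$ is concave on $[1-\delta,1+\delta]$, is less than $m$ elsewhere, and is less than $E(u_0)$ at $0$ and at $s_0$. Now $z_n(1)=u_n\in W$, so $g_n(1)<m$. By concavity, $g_n<m$ on all of $[0,1]$ or on all of $[1,s_0]$. Thus $z_n(0)$ or $z_n(s_0)$ belongs to $W$, contrary to Lemma \ref{PS}.

\vskip0.05in
\noindent\textbf{Case 2: $m=E(u_0)$.} Choose $r>0$ with $4r^2\le\Sob^{N/2}$ such that $E\ge E(u_0)$ on the closed ball of $S_c$ with center $u_0$ and radius $2r$. Nearly optimal nonnegative paths give $u_n\in\mathcal P$ with $A(u_n-u_0)=r^2$ and $E(u_n)\to E(u_0)$. Let $u_n\rightharpoonup\tilde u$. By \eqref{sob} and \eqref{split},
\[
E(u_0)\ge E(\tilde u)+\frac1N\limsup_{n\to\infty}A(u_n-\tilde u),\qquad\text{while}\quad E(\tilde u)\ge E(u_0).
\]
So $u_n\to\tilde u$ strongly. The limit is a nonnegative local minimizer with energy $m$, at distance $r$ from $u_0$.
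\end{proof}

\section{Proof of Theorem \ref{T2}}\label{s5}

It remains to estimate the M-P level.

\begin{proposition}\label{level}
Let $\Omega$ be a bounded domain and $u_0>0$ a local minimizer of $E|_{S_c}$. Then $m(u_0)\le E(u_0)+\frac1N\Sob^{N/2}$. The inequality is strict if \eqref{H} holds.
\end{proposition}

Fix $y\in\Omega$ and $\xi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ near $y$. Let $v=\xi U_{\varepsilon,y}$ and $d=\varepsilon^{(N-2)/2}$. Define
\begin{equation}\label{omega}
\omega(d)=\begin{cases}d^2,&N=3,\\ d^2|\log d|,&N=4,\\ d^{q-2},&N\ge5.\end{cases}
\end{equation}
The classical estimates (see \cite{BN} and \cite[Section 5]{SZ}) read, as $d\to0$,
\begin{equation}\label{bub}
\begin{gathered}
A(v)=\Sob^{N/2}+O(d^2),\qquad B(v)=\Sob^{N/2}+O(d^2),\\
\int_\Omega v=O(d),\qquad\int_\Omega v^{q-1}\asymp d,\qquad\int_\Omega v^2\asymp\omega(d),\\
P(v)\asymp d^{q-p}\ \text{ if }p>q/2,\qquad P(v)=o(d)\ \text{ if }p<q-1 .
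\end{gathered}
\end{equation}

\begin{proof}[Proof of Proposition \ref{level}]
Take $d$ so small that
\begin{equation}\label{room}
s_0^2\|v\|_2^2\le c/4 .
\end{equation}
For $0\le s\le s_0$ there is a unique $t=t(s)\in[\frac12,1]$ with $\gamma(s):=tu_0+sv\in S_c$. This defines a continuous path starting at $u_0$. Let $\lambda$ be the multiplier of $u_0$ and let $J=E-\frac\lambda2\|\cdot\|_2^2$. Since $E-J$ is constant on $S_c$,
\[
E(\gamma(s))-E(u_0)=D(s)+\frac{s^2}2\big(A(v)-\lambda\|v\|_2^2\big)-\int_\Omega R(tu_0,sv),
\]
where $D(s)=J(tu_0)-J(u_0)+sJ'(tu_0)v$. The equation of $u_0$ gives
\begin{equation}\label{D}
D(s)=\int_\Omega\Big(\frac{t^2-1}2f(u_0)u_0+F(u_0)-F(tu_0)\Big)+s\int_\Omega\big(tf(u_0)-f(tu_0)\big)v .
\end{equation}
Put $\chi=1$ if $N\le5$ and $\chi=0$ otherwise. By \eqref{R1} and \eqref{bub},
\begin{align}
E(\gamma(s))-E(u_0)\le{}&\Sob^{N/2}\beta(s)+Cd^2+D(s)-\frac{\lambda s^2}2\|v\|_2^2\nonumber\\
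&-\frac\chi2s^{q-1}\int_\Omega u_0v^{q-1}-a\int_\Omega R_p(tu_0,sv),\label{path}
\end{align}
with $C$ independent of $u_0$ and $c$.

On the support of $\xi$, the function $u_0$ lies between two positive constants. The constraint gives $1-t=O(d+\omega(d))$. The first integral in \eqref{D} is $O((1-t)^2)$ and the second is $O((1-t)d)$. Thus $D(s)=O(d^2+\omega(d)^2)$.

The right side of \eqref{path} is therefore $\Sob^{N/2}\beta(s)+o(1)$ as $d\to0$, uniformly in $s$. So $\gamma\in\Gamma$ after reparametrization, and the weak inequality follows. Moreover, the strict inequality needs to be checked only for $s\in[\frac12,s_0]$. Assume \eqref{H}.

If $N\le5$, the term containing $\chi$ is at most $-d/C$, and $d^2+\omega(d)=o(d)$. The last term of \eqref{path} is nonpositive if $a\ge0$. If $p<q-1$, it is $O(\omega(d)+P(v))=o(d)$.

If $N\ge6$, then $a\ge0$ and $d^2+\omega(d)^2=o(\omega(d))$. For $a>0$ the last term is at most $-d^{q-p}/C$, and $\omega(d)=o(d^{q-p})$. For $a=0$ we have $\lambda>0$ by Lemma \ref{hersch} (2), so the term containing $\lambda$ is at most $-\omega(d)/C$.

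In each case $\max E\circ\gamma<E(u_0)+\frac1N\Sob^{N/2}$ for small $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Combine Propositions \ref{attain} and \ref{level}.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{s6}

In this section $\Omega$ is smooth, $p\ge q-1$ and $b:=-a\in(0,a_0]$. The parameter $d$ of a bubble whose mass is comparable with $c$ is
\[
d_c=\sqrt c\quad(N=3),\qquad d_c=\sqrt{c/|\log c|}\quad(N=4),\qquad d_c=c^{(N-2)/4}\quad(N\ge5).
\]
From \eqref{sigma} and \eqref{omega} we get, for small $c$,
\begin{equation}\label{dc}
\omega(d_c)\asymp c,\qquad d_c\le\sqrt c,\qquad d_c^{q-2}\le c,\qquad\sigma(c)=c\,d_c^{\,p-q}.
\end{equation}

\begin{proposition}\label{unique}
Let $u_n$ solve \eqref{P} with $c=c_n\to0$ and $a=-b_n$, where $b_n\le a_0$ and $b_n/\sigma(c_n)\to\infty$. Assume that $\Omega$ is star-shaped or that $\sup_nE(u_n)<\infty$. Then $u_n=u_{c_n}$ for large $n$.
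\end{proposition}

\begin{proof}
It is enough to show that each subsequence has a further subsequence with this property. We pass to subsequences freely, take $n$ large and drop the index. Constants do not depend on $n$.

Since $u>0$, its multiplier $\lambda$ is the first eigenvalue of $-\Delta-f(u)/u$. As $f(s)/s\ge-C$, we have $\lambda\le\Lambda$ for a fixed $\Lambda>0$.

\vskip0.05in
\noindent\textbf{Step 1: removing a smooth part.} We may assume that $\lambda<0$ for all $n$ or that $0\le\lambda\le\Lambda$ for all $n$. In the first case let $\Pi=0$. In the second, let $\Pi$ be the $L^2$ projection onto the Dirichlet eigenfunctions with eigenvalue at most $\Lambda+1$. Then $\Pi$ is bounded from $L^1$ to $C^1(\overline\Omega)$. Set
\[
T=(-\Delta-\lambda)^{-1}(\Id-\Pi).
\]

We claim that $T$ is uniformly bounded from $L^1$ to the weak space $L^{q/2,\infty}$, and in the second case also from $L^\infty$ to $C^1(\overline\Omega)$. In the first case its kernel lies between $0$ and $C|x-y|^{2-N}$, which suffices. In the second case $\|T\|_{L^2\to L^2}\le1$, and with $\mathcal G=(-\Delta)^{-1}$ we have
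\[
T=\sum_{i=1}^{2j}\lambda^{i-1}\mathcal G^i(\Id-\Pi)+\lambda^{2j}\mathcal G^jT\mathcal G^j .
\]
The operator $\mathcal G$ has both mapping properties, and for large $j$ the operator $\mathcal G^j$ maps $L^1$ to $L^2$ and $L^2$ to $C^1(\overline\Omega)$. The claim follows.

Next we find $z$ with
\begin{equation}\label{z}
z=\Pi u+Tf(z),\qquad\|z\|_{C^1}\le C\sqrt c .
\end{equation}
In the first case take $z=0$. In the second, $\|\Pi u\|_{C^1}\le C\sqrt c$ and $f(0)=f'(0)=0$. So the contraction principle applies in a ball of $C(\overline\Omega)$ with radius of order $\sqrt c$. By Schauder theory, $z\in C^2(\overline\Omega)$.

We also have $u=\Pi u+Tf(u)$. Hence $w:=u-z$ and $h:=f(z+w)-f(z)$ satisfy $w=Th$ and
\begin{equation}\label{weq}
-\Delta w=\lambda w+h-\Pi h\ \text{ in }\Omega,\qquad w=0\ \text{ on }\partial\Omega .
\end{equation}
Put
\[
H=\int_\Omega|w|^{q-1}.
\]
For each $\delta>0$ and large $n$,
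\[
|h|\le C\big(|z|^{p-2}|w|+|w|^{p-1}+|w|^{q-1}\big)\le\delta|w|+C_\delta|w|^{q-1}.
\]
Since $\|w\|_1\le C\|h\|_1$, a small choice of $\delta$ gives
\begin{equation}\label{weak}
\|h\|_1+\|w\|_1+\int_\Omega|w|^{p-1}\le CH,\qquad|\{|w|>t\}|\le C(H/t)^{q/2}\quad(t>0).
\end{equation}

\noindent\textbf{Step 2: a Pohozaev inequality for $w$.} We claim that
\begin{equation}\label{poh}
bP(w)\le C\mathcal E,\quad\text{where}\quad
\mathcal E:=\|w\|_2^2+\|z\|_{C^1}\int_\Omega\big(|w|^{p-1}+|w|^{q-1}\big)+\|\Pi h\|_{C^1}\|w\|_1 .
\end{equation}
Let $X$ be a fixed smooth field with $X\cdot\mathbf n\ge0$ on $\partial\Omega$. With $R=R(z,w)$ we have $h=\partial_wR$, and therefore
\[
\int_\Omega h\,X\cdot\nabla w=-\int_\Omega R\dive X-\int_\Omega\partial_zR\;X\cdot\nabla z .
\]
Insert \eqref{weq} in \eqref{RP} with $\kappa=1/q$. Use \eqref{R2} and \eqref{R3}, and integrate by parts in the term containing $\Pi h$. The result is
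\begin{align}
b\Big(\frac1p-\frac1q\Big)\int_\Omega|w|^p\dive X\le{}&\int_\Omega\Big(DX-\frac{\dive X}N\Id\Big)[\nabla w,\nabla w]\nonumber\\
&+\frac\lambda N\int_\Omega w^2\dive X+C\mathcal E.\label{pohX}
\end{align}
If $\Omega$ is star-shaped with respect to $x_0$, take $X=x-x_0$. Since $\lambda\le\Lambda$, this gives \eqref{poh}.

Otherwise the energies are bounded above, so $B(u)$ is bounded by Proposition \ref{logP}. We may assume that $|w|^qdx$ converges weakly to a finite measure $\mu$ on $\overline\Omega$. Choose $C_1$ with $|hw|\le C_1(w^2+|w|^q)$, and then $\varepsilon_0>0$ with $C_1\varepsilon_0^{2/N}\le\Sob/2$. Only finitely many points $x_i$ satisfy $\mu(\{x_i\})\ge\varepsilon_0$. Let $y_i=x_i$ if $x_i\in\Omega$, and $y_i=x_i-\mathbf n(x_i)$ if $x_i\in\partial\Omega$. Take
\[
X=\sum_i\xi_i(x)(x-y_i),
\]
where the cut-off functions $\xi_i\ge0$ equal $1$ near $x_i$ and have small disjoint supports. If there are no such points, take $X=0$. Then $X\cdot\mathbf n\ge0$ on $\partial\Omega$. Also $DX=\Id$ on $\overline\Omega\setminus Y$, for a compact set $Y\subset\overline\Omega$ that contains none of the $x_i$. So \eqref{pohX} yields
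\begin{equation}\label{pohY}
bP(w)\le C\mathcal E+C\int_Y\big(|\nabla w|^2+\lambda^-w^2+|w|^q\big),\qquad\lambda^-=\max\{-\lambda,0\}.
\end{equation}

Cover $Y$ by finitely many balls whose closed doubles have $\mu$-measure less than $\varepsilon_0$. Let $\zeta$ be a cut-off function equal to $1$ on one of these balls and supported in its double. For large $n$, the inequalities of H\"older and Sobolev give
\[
C_1\int_\Omega\zeta^2|w|^q\le\frac12\|\nabla(\zeta w)\|_2^2 .
\]
Testing \eqref{weq} with $\zeta^2w$ gives
\[
\|\nabla(\zeta w)\|_2^2+\lambda^-\|\zeta w\|_2^2\le C\mathcal E+C_1\int_\Omega\zeta^2|w|^q .
\]
Hence the integral in \eqref{pohY} is at most $C\mathcal E$, and \eqref{poh} is proved.

Apart from the hypotheses of the proposition, this argument used only \eqref{weq}, $\lambda\le\Lambda$ and $\|z\|_{C^1}\le1$. It therefore applies also with $(z,\Pi,w)$ replaced by $(0,0,u)$, and then it gives $bP(u)\le Cc$. Combining the two applications with \eqref{z}, \eqref{weak} and $\|w\|_1\le C\sqrt c$, we obtain
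\begin{equation}\label{two}
bP(w)\le Cc,\qquad bP(w)\le C\big(\|w\|_2^2+\sqrt c\,H\big).
\end{equation}

\noindent\textbf{Step 3: $w$ vanishes.} Suppose that $H>0$ along a subsequence. Let $M=\eta/H$, where $\eta\in(0,1)$ is a constant. By \eqref{weak},
\[
\int_{\{|w|\le M\}}|w|^{q-1}\le CH^{q/2}\int_0^Mt^{q/2-2}\,dt\le C\eta^{q/2-1}H .
\]
Fix $\eta$ so that the right side is at most $H/2$. Because $p\ge q-1$,
\[
\frac H2\le\int_{\{|w|>M\}}|w|^{q-1}\le M^{q-1-p}P(w),
\]
that is,
\begin{equation}\label{Hlow}
H^{q-p}\le CP(w).
\end{equation}
The first inequality in \eqref{two} now gives $H^{q-p}\le Cc/b=Cd_c^{q-p}\sigma(c)/b$. Thus $H\le d_c$ for large $n$, and in particular $H<M$.

Using \eqref{weak} again,
\[
\|w\|_2^2\le|\Omega|H^2+CH^{q/2}\int_H^Mt^{1-q/2}\,dt+M^{2-p}P(w)\le C\omega(H)+CH^{p-2}P(w).
\]
Insert this in the second inequality of \eqref{two}, divide by $P(w)$, and use \eqref{Hlow}. We get
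\[
b\le C\big(\omega(H)H^{p-q}+H^{p-2}+\sqrt c\,H^{p-(q-1)}\big).
\]
Since $p\ge q-1$ and $p>2$, each term on the right is nondecreasing in $H$ for small $H$. We may therefore replace $H$ by $d_c$, and \eqref{dc} gives $b\le Cc\,d_c^{\,p-q}=C\sigma(c)$. This contradicts $b/\sigma(c)\to\infty$.

\vskip0.05in
\noindent\textbf{Step 4: conclusion.} We have shown that $u=z$, so $f(u)/u\to0$ uniformly. Hence $\lambda\to\lambda_1$ and $A(u)/c\to\lambda_1$. As $u>0$, it follows that $u/\sqrt c\to\varphi_1$ in $H_0^1(\Omega)$. By Lemma \ref{small}, $u=u_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) If one of the uniqueness assertions failed for every choice of $K$ and $c_1$, we would obtain a sequence contradicting Proposition \ref{unique}. For small $c$, Lemma \ref{well} and Proposition \ref{level} give
\[
\nu_c<m(c)\le\nu_c+\frac1N\Sob^{N/2}\le L .
\]
So \eqref{P} has no solution at the level $m(c)$. By Proposition \ref{attain}, the middle inequality is an equality.

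\vskip0.05in
(2) We use the path of Section \ref{s5} with $u_0=u_c$ and $d=\eta d_c$, where $\eta\in(0,1)$ is a small constant. For small $\eta$ and then small $c$, condition \eqref{room} holds. By Lemma \ref{small}, we have $\lambda_c\ge\lambda_1/2$ and $u_c\le C\sqrt c$, and also $u_c\ge\sqrt c/C$ on the support of $\xi$. Hence \eqref{D} and \eqref{dc} give $|D(s)|\le Cc^{p/2}$. If $b\le\sigma(c)/K$, then \eqref{R1}, \eqref{bub} and \eqref{dc} give
\[
b\int_\Omega R_p(tu_c,sv)\le Cc^{p/2}+Cb\,d_c^{q-p}\le Cc^{p/2}+\frac{Cc}K .
\]
In particular, the right side of \eqref{path} is $\Sob^{N/2}\beta(s)+O(c)$. So the path is admissible, and only $s\in[\frac12,s_0]$ needs to be considered. For these $s$,
\[
E(\gamma(s))-\nu_c\le\frac1N\Sob^{N/2}+\Big[Cd^2-\frac{\omega(d)+\chi\sqrt c\,d}C\Big]+\frac{Cc}K+Cc^{p/2}.
\]
If $N=3$, the bracket is at most $(C\eta^2-\eta/C)c$. If $N\ge4$ and $\eta$ is fixed, then $d^2=o(c)$ and $\omega(d)\asymp c$. In both cases we can fix $\eta$ and $\delta>0$ so that the bracket is at most $-\delta c$ for small $c$. Enlarging $K$ and decreasing $c_1$, which does not affect (1), we obtain $m(c)<\nu_c+\frac1N\Sob^{N/2}$. Lemma \ref{well} gives $m(c)>\nu_c$, and Proposition \ref{attain} gives the second solution.
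\end{proof}

\end{document}
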